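\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{\bf Beyond the nucleus: shape and displacement for a $Q$-polynomial distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a subconstituent algebra of a $Q$-polynomial distance-regular graph. The nucleus is spanned by the irreducible $T$-modules of displacement $0$, and Terwilliger proved that these modules are thin. We extend this to every displacement: if $W$ is irreducible with displacement $\eta$, then $\dim E^*_iW\le 2^\eta$ for all $i$. More precisely, we bound each entry of the shape of $W$, and the bound is the best one that the triple product relations can give. We then decompose the standard module into irreducible $T$-modules for the bilinear forms graphs and the alternating forms graphs. The decomposition shows that no polynomial in $\eta$ can replace $2^\eta$. It also gives the nucleus of these graphs, and shows that a nucleus need not have an orthogonal basis of $0/1$ vectors.

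\medskip\noindent
{\bf Keywords}. Subconstituent algebra; tridiagonal pair; nucleus; forms graph.

\noindent{\bf 2020 Mathematics Subject Classification}. Primary: 05E30. Secondary: 20C33.
\end{abstract}

\section{Introduction}

Our subject is the size of the irreducible modules for the subconstituent algebra of a $Q$-polynomial distance-regular graph. For background see \cite{BCN,nuc,sub}.

We first set up some notation; details are in Section 2. Let $\Gamma$ be such a graph, with diameter $D$, and let $T=T(x)$ for a vertex $x$. An irreducible $T$-module $W$ has an endpoint $r$, a dual endpoint $t$, a diameter $d$, and a shape $\rho_i=\dim E^*_{r+i}W$ $(0\le i\le d)$. It is thin if every $\rho_i$ is $1$. Its displacement is the nonnegative integer $\eta=r+t+d-D$.

In \cite{nuc} Terwilliger introduced the nucleus $\mathcal N$, the span of the modules with $\eta=0$. He proved that such a module is thin and is determined up to isomorphism by its endpoint \cite[Propositions 6.10, 6.11]{nuc}. He also found a basis for $\mathcal N$ when $\Gamma$ is a nonbipartite dual polar graph. The nucleus has also been described for Hamming graphs \cite[Section 8]{nuc}, Johnson graphs \cite{johnson}, and Grassmann graphs \cite{grass}. Outside the nucleus there is the general bound $\rho_i\le\binom di$ \cite{ITshape,NTshape}, which grows with $d$, and the bound $\rho_i\le2$ for modules of endpoint $1$ (see \cite{HI}).

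Our first result covers all displacements. Put $e=\min\{\eta-|r-t|,\,d\}$. We show that
\begin{equation}\label{eq:main}
\sum_{i=0}^d\rho_iz^i\ \le\ (1+z)^e(1+z+\cdots+z^{d-e}),
\end{equation}
coefficient by coefficient. Thus $\rho_i\le2^\eta$, whatever the graph and the diameter. We also show that $W$ is determined by $r,t,d$ and a polynomial of degree at most $e$, taken up to a scalar. For $\eta=0$ these are the two results of Terwilliger. The proof of \eqref{eq:main} uses the spanning set and the rewriting method of Ito and Terwilliger \cite{ITshape}. The new ingredient is a family of relations, obtained from the last distance matrix, that removes most of the spanning vectors.

Our second result concerns the bilinear forms graphs and the alternating forms graphs. Their $T$-modules were related to the $q$-tetrahedron algebra in \cite{ITtet}, but to our knowledge their standard modules have not been decomposed. (For the Doob graphs, which also have nonthin modules, this was done in \cite{tanabe}.) We show that the multiplicity spaces for the natural action of the general linear groups are irreducible $T$-modules, and we compute their parameters. This has three consequences. There are modules with $\eta=\binom{k+1}2$ and $\rho_k=2^k$ for every $k\geq 1$. The nucleus is found for both families, as requested in \cite[Problem 14.1]{nuc}. Finally, the question in \cite[Problem 14.3]{nuc}, whether $\mathcal N$ always has an orthogonal basis of $0/1$ vectors, has a negative answer for every $D\ge2$.

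We should say in what sense \eqref{eq:main} is sharp. For all $e\le d$ it is attained by a unitary representation of the triple product relations. We show that it is attained in actual graphs for $e\le1$. We do not know whether $2^\eta$ is the true rate of growth in actual graphs.

Here is the plan. Section 2 collects known facts. Sections 3 and 4 prove \eqref{eq:main} and the related results. Section 5 concerns the finite general linear groups. Sections 6--8 treat the forms graphs, and Section 9 lists open problems. The principal results are Theorems \ref{thm:shape}, \ref{thm:forms}, \ref{thm:nuc}.

\section{Preliminaries}

We use the notation of \cite{nuc}. The graph $\Gamma$ has vertex set $X$, diameter $D\geq1$, distance matrices $A_i$, and Bose--Mesner algebra $M$. Its primitive idempotents $E_0,\ldots,E_D$ are taken in a $Q$-polynomial order. The corresponding dual objects with respect to $x$ are $A^*_i$, $M^*$, $E^*_i$. We write $A=A_1=\sum_i\theta_iE_i$ and $A^*=A^*_1=\sum_i\theta^*_iE^*_i$. These matrices generate $T$. A $T$-module means a submodule of $V=\mathbb C^X$; it is an orthogonal direct sum of irreducible ones. The triple product relations are
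\begin{equation}\label{eq:tp}
E^*_iA_hE^*_j=0\ \text{ if }p^h_{ij}=0,\qquad\quad E_iA^*_hE_j=0\ \text{ if }q^h_{ij}=0.
\end{equation}

Let $W$ be an irreducible $T$-module. Then $E^*_iW\neq0$ exactly for $r\le i\le r+d$, and $E_iW\ne0$ exactly for $t\le i\le t+d$. The matrices $A,A^*$ act on $W$ as a tridiagonal pair, and $\rho_i=\dim E^*_{r+i}W=\dim E_{t+i}W$ \cite[Section 5]{nuc}.

\begin{lemma}\label{lem:known}
The following hold, as do their duals, in which starred and unstarred objects are exchanged along with $r$ and $t$.
\begin{enumerate}
\item[\rm(i)] {\rm(See \cite[Theorem 1.3]{structure}, \cite{NTshape}.)} $\rho_i\le\binom di$. In particular $\rho_0=\rho_d=1$.
\item[\rm(ii)] {\rm(See \cite[Lemma 3.6]{nuc}.)} Let $v$ be a nonzero vector in $E^*_rW$ or $E^*_{r+d}W$. Then $E_jv\ne0$ for $t\le j\le t+d$. So $v,Av,\ldots,A^dv$ is a basis for $Mv$.
\item[\rm(iii)] {\rm(See \cite[Lemmas 4.2, 6.1]{nuc}.)} $A_D$ is invertible, and $A_DE^*_rW\subseteq\sum_{h\ge D-r}E^*_hW$.
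\item[\rm(iv)] {\rm(See \cite[Proposition 6.2]{nuc}.)} $2r+d\ge D$, and equality implies that $W$ is thin.
\end{enumerate}
\end{lemma}

\begin{definition}
The {\it defect} of $W$ is $m=2\min\{r,t\}+d-D=\eta-|r-t|$.
\end{definition}

By Lemma \ref{lem:known}(iv), and since $r+d$ and $t+d$ are at most $D$,
\begin{equation}\label{eq:range}
0\le m\le\min\{r,t\},\qquad d+m\le D.
\end{equation}

Suppose $D\ge3$. By \cite[Theorem 11.1]{ITT}, applied to the primary module, there is a nonzero $\xi\in\mathbb C$ with
\begin{equation}\label{eq:rec}
\frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i}=\frac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}=1+\xi+\xi^{-1}\qquad(2\le i\le D-1).
\end{equation}

\begin{lemma}\label{lem:minus}
{\rm(See \cite{minus} and \cite[Example 6.1]{sub}.)} If $D\ge4$ and $\xi=-1$, then $\Gamma$ is a hypercube, an Odd graph, or a folded $(2D+1)$-cube. For these graphs every irreducible $T$-module is thin.
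\end{lemma}

\section{Relations for the raising and lowering maps}

In this section $W$ is an irreducible $T$-module, and we assume
\begin{equation}\label{eq:ass}
r\le t,\qquad 1\le m\le d-2,\qquad \xi\ne-1.
\end{equation}
Note that $D\ge4$ by \eqref{eq:range}, so $\xi$ is defined. Solving \eqref{eq:rec} gives
\[
\theta_i=\gamma_0+\gamma_1\xi^i+\gamma_2\xi^{-i}\quad(\xi\ne1),\qquad
\theta_i=\gamma_0+\gamma_1i+\gamma_2i^2\quad(\xi=1),
\]
and similarly for $\theta^*_i$. Put $[h]=1+\xi+\cdots+\xi^{h-1}$. The $\theta_i$ are distinct, so $[h]\ne0$ for $1\le h\le D$.

Consider the split decomposition
\[
U_i=(E^*_rW+\cdots+E^*_{r+i}W)\cap(E_tW+\cdots+E_{t+d-i}W)\qquad(0\le i\le d),
\]
and set $U_i=0$ for other $i$. Let $R$ and $L$ act on $U_i$ as $A-\theta_{t+d-i}I$ and $A^*-\theta^*_{r+i}I$. By \cite[Theorem 4.6, Corollary 5.7]{ITT},
\[
W=\bigoplus_i U_i,\qquad\dim U_i=\rho_i,\qquad RU_i\subseteq U_{i+1},\qquad LU_i\subseteq U_{i-1}.
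\]
Let $v$ span $U_0=E^*_rW$. The {\it weight} of a word $w$ in $R,L$ is the number of $R$'s minus the number of $L$'s. If $w$ has weight $i$, then $wv\in U_i$.

\begin{definition}
Let $W_n$ be the span of the vectors $wv$ with $w$ of length at most $n$, and let $W_{-1}=0$. Put $\overline W=\bigoplus_{n\ge0}W_n/W_{n-1}$. Let $\bar v$ be the image of $v$ in degree $0$. The maps of degree one on $\overline W$ induced by $R,L$ are again called $R,L$.
\end{definition}

The maps $A-R$ and $A^*-L$ are scalar on each $U_i$, so they preserve each $W_n$. Hence $W_n=W$ for large $n$, and $A,A^*$ induce $R,L$ on $\overline W$. It follows that if a noncommutative polynomial in $A,A^*$ annihilates $W$ (resp.\ $v$), then its part of highest degree, evaluated at $R,L$, annihilates $\overline W$ (resp.\ $\bar v$). Since $U_0=W_0$, we also have
\begin{equation}\label{eq:triv}
L^jR^k\bar v=0\qquad(j\ge1,\ j\ge k).
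\end{equation}

The next lemma gives the higher order Serre relations on $\overline W$; compare \cite{BV} and \cite[Section 2]{ITshape}.

\begin{lemma}\label{lem:serre}
For $s\ge1$ write $\prod_{j=-s}^s(z-\xi^j)=\sum_h\kappa_hz^h$. On $\overline W$ we have $\sum_h\kappa_hR^hL^sR^{2s+1-h}=0$, and the same holds with $R,L$ exchanged.
\end{lemma}
\begin{proof}
For $j\geq1$ define a symmetric polynomial
\[
Q_j(y,z)=\begin{cases}
\bigl(y-\gamma_0-\xi^j(z-\gamma_0)\bigr)\bigl(y-\gamma_0-\xi^{-j}(z-\gamma_0)\bigr)&(\xi\ne1),\\
(y-z)^2-2\gamma_2j^2(y+z)&(\xi=1).
\end{cases}
\]
By substitution, $Q_j(\theta_{i+j},\theta_i)$ is a constant $\varrho_j$ independent of $i$. So the polynomial
$P=(y-z)\prod_{j=1}^s(Q_j-\varrho_j)=\sum P_{hk}y^hz^k$
vanishes at $(\theta_i,\theta_j)$ for $|i-j|\le s$. For $|i-j|>s$ we have $E_iA^{*s}E_j=0$. Therefore
\[
\sum_{h,k}P_{hk}A^hA^{*s}A^k=\sum_{i,j}P(\theta_i,\theta_j)E_iA^{*s}E_j=0.
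\]
The part of $P$ of highest degree is $\prod_{j=-s}^s(y-\xi^jz)$, and the first relation follows. For the second, use the $\theta^*_i$.
\end{proof}

\begin{lemma}\label{lem:exch}
Suppose $a\ge s\ge1$, $c>s$, and $n=a+c\le D$. On $\overline W$, the word $R^aL^sR^c$ is a linear combination of the words $R^{a'}L^sR^{c'}$ such that $a'+c'=n$ and either $a'<s$ or $c'\le s$. The same holds with $R,L$ exchanged.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:serre}, the sequence $Z_h=R^hL^sR^{n-h}$ $(0\le h\le n)$ satisfies a recurrence with characteristic roots $\xi^{-s},\ldots,\xi^s$. If $\xi=1$, then $Z_h$ is a polynomial in $h$ of degree at most $2s$. Suppose $\xi\ne1$. Since $2s<n\le D$, the roots are distinct, and so are $\xi^0,\ldots,\xi^n$. Then $\xi^{sh}Z_h$ is a polynomial in $\xi^h$ of degree at most $2s$. In both cases, interpolate at the $2s+1$ indices $0,\ldots,s-1$ and $n-s,\ldots,n$.
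\end{proof}

\begin{lemma}\label{lem:prop}
Suppose $1\le j<k\le d$ and $L^jR^k\bar v=0$. Then $L^{j+1}R^{k+1}\bar v=0$.
\end{lemma}
\begin{proof}
Consider
\[
f_h=L^hRL^{j+1-h}R^k\bar v\quad(0\le h\le j+1),\qquad
g_h=L^jR^{k+1-h}LR^h\bar v\quad(0\le h\le k+1).
\]
By Lemma \ref{lem:serre}, both sequences satisfy the recurrence with characteristic roots $\xi^{-1},1,\xi$. We have $f_0=f_1=0$ by hypothesis, and $g_0=g_1=0$ by \eqref{eq:triv}. The scalars $\xi^{-h}[h][h-1]$ satisfy the same recurrence, vanish for $h=0,1$, and are nonzero for $h=2$. So each of $f_h,g_h$ is this scalar times a fixed vector.

Put $u=L^{j+1}R^{k+1}\bar v=f_{j+1}=g_{k+1}$ and $u'=f_j=g_k$. Then
\[
\xi[j-1]u=[j+1]u',\qquad\xi[k-1]u=[k+1]u'.
\]
Since $[j+1][k-1]-[j-1][k+1]=\xi^{j-1}[2][k-j]\ne0$, we get $u=0$.
\end{proof}

Now the defect enters. As in \cite[Proposition 6.2]{nuc}, we use the matrix $A_D$.

\begin{proposition}\label{prop:key}
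We have $L^{m+1}R^n\bar v=0$ for all $n\ge0$.
\end{proposition}
\begin{proof}
By \eqref{eq:triv} and $R^{d+1}=0$, we may assume $m+2\le n\le d$. The vectors $A^hv$ $(0\le h\le n)$ and $A^hA_Dv$ $(0\le h\le d-n)$ are $d+2$ in number and lie in $Mv$. So
\[
p(A)v=f(A)A_Dv,\qquad\deg p\le n,\quad\deg f\le d-n,
\]
for polynomials $p,f$ that are not both zero. If $p=0$, then $f(A)v=0$ because $A_D$ is invertible, contrary to Lemma \ref{lem:known}(ii). So $p\ne0$, and $p(A)v\ne0$.

Let $k=\deg p$. The left side lies in $\sum_{h\le k}E^*_{r+h}W$. By Lemma \ref{lem:known}(iii) and $D-2r=d-m$, the right side lies in $\sum_{h\ge n-m}E^*_{r+h}W$. Hence $k\ge n-m$ and
\[
\prod_{h=n-m}^k(A^*-\theta^*_{r+h}I)\,p(A)v=0.
\]
Therefore $L^jR^k\bar v=0$, where $j=k-n+m+1$. We have $1\le j<k$. Now apply Lemma \ref{lem:prop} a total of $n-k$ times.
\end{proof}

\section{The shape of an irreducible $T$-module}

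Write a word as an alternating product of positive powers of $R$ and $L$. Its {\it signature} is the list of exponents $(i_1,\ldots,i_k)$, from left to right.

\begin{definition}
A word is {\it reduced} if it is empty, or if its rightmost letter is $R$ and
\[
i_1<i_2<\cdots<i_k\le d,\qquad i_h\le m\quad(h<k).
\]
\end{definition}

\begin{lemma}\label{lem:span}
Assume \eqref{eq:ass}. Then $U_i$ is spanned by the vectors $wv$, where $w$ is reduced of weight $i$.
\end{lemma}
\begin{proof}
It is enough to show that the vectors $w\bar v$ with $w$ reduced span $\overline W$. Indeed, by induction on $n$ the span of the corresponding vectors $wv$ then contains every $W_n$, and we can sort these vectors by weight.

Suppose that some $w\bar v$ is outside the span. Among such words of a given length, take $w$ with $\sum_h i_h^2$ maximal, and subject to this with lexicographically largest signature. Since $w\bar v\ne0$, the word ends in $R$ and $i_k\le d$. It is not reduced, so $k\geq2$. By \eqref{eq:triv} and Proposition \ref{prop:key}, we have $i_{k-1}<i_k$ and $i_{k-1}\le m$.

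Hence there is a largest $h$ with $i_h\ge i_{h+1}$, and $h\le k-2$. Put $(a,s,c)=(i_h,i_{h+1},i_{h+2})$. Then $a\ge s$, $c>s$, and $s\le i_{k-1}\le m$. These three powers together have weight $\pm(a-s+c)$ and are nonzero on $W$, so $a-s+c\le d$. By \eqref{eq:range},
\[
a+c\le d+m\le D.
\]
So Lemma \ref{lem:exch} lets us replace $(a,s,c)$ by triples $(a',s,c')$ with $a'+c'=a+c$ and $\min\{a',c'\}\le s\le\min\{a,c\}$. Thus $a'^2+c'^2\ge a^2+c^2$. Equality forces $a=c'=s$ and $a'=c>a$, and then the signature increases lexicographically. If $a'$ or $c'$ is zero, merging adjacent powers can only increase the sum of squares further. By the choice of $w$, each new word sends $\bar v$ into the span. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:shape}
Let $\Gamma$ be any $Q$-polynomial distance-regular graph. Let $W$ be an irreducible $T$-module with diameter $d$, displacement $\eta$, and defect $m$. Put $e=\min\{m,d\}$. Then
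\[
\rho_i\le\sum_{j=0}^{d-e}\binom e{i-j}\qquad(0\le i\le d).
\]
In particular, $\rho_i\le2^e\le2^\eta$ and $\dim W\le2^e(d-e+1)$.
\end{theorem}
\begin{proof}
For $m\ge d-1$ the sum is $\binom di$, and for $m=0$ it is $1$. These cases are covered by Lemma \ref{lem:known}. The sum is always at least $1$, so Lemma \ref{lem:minus} covers the remaining cases with $\xi=-1$. Every fact used in Section 3 and Lemma \ref{lem:span} holds together with its dual, so we may take $r\le t$. Thus \eqref{eq:ass} holds, and it remains to count the reduced words by weight.

A reduced word corresponds to a subset of $\{1,\ldots,d\}$ with at most one element greater than $m$. Its weight is $i_k-i_{k-1}+i_{k-2}-\cdots$. Let $P_n(z)$ count all subsets of $\{1,\ldots,n\}$ by this weight. Then $P_0=1$ and $P_n(z)=P_{n-1}(z)+z^nP_{n-1}(z^{-1})$, so $P_n(z)=(1+z)^n$. The reduced words are therefore counted by
\[
P_m(z)+\sum_{n=m+1}^dz^nP_m(z^{-1})=(1+z)^m(1+z+\cdots+z^{d-m}).\qedhere
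\]
\end{proof}

The algebras $E^*_1TE^*_1$ and $E_1TE_1$ are known to be commutative \cite{FLP}. This is the case $i=1$ of the following bound, which does not involve $\Gamma$.

\begin{corollary}
Each of $E^*_iTE^*_i$ and $E_iTE_i$ is a direct sum of full matrix algebras of degree at most the Fibonacci number $\sum_{j=0}^i\binom{i-j}j$.
\end{corollary}
\begin{proof}
The degrees for $E^*_iTE^*_i$ are the nonzero numbers $\dim E^*_iW$ with $W$ irreducible. By Theorem \ref{thm:shape}, $\dim E^*_iW\le\sum_{j=0}^{i-r}\binom ej$, and in this sum $e\le r\le i-j$. The other case is dual.
\end{proof}

We turn to isomorphism. Suppose $r\le t$, and let $v\in E^*_rW$ be a unit vector. Let $g_W$ be the polynomial of degree at most $d$ such that
\[
\|E_jv\|^2=({\rm rank}\,E_j)\,g_W(\theta_j)\prod_{h\notin\{t,\ldots,t+d\}}(\theta_j-\theta_h)\qquad(t\le j\le t+d).
\]
If $t<r$, define $g_W$ dually. Polynomials of this kind appear in \cite{suzuki}.

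\begin{proposition}
The polynomial $g_W$ has degree at most $e$. Two irreducible $T$-modules are isomorphic if and only if they have the same $r,t,d$ and proportional polynomials.
\end{proposition}
\begin{proof}
By duality assume $r\le t$. Write $A_h=p_h(A)$ with $\deg p_h=h$, and let $k_h$ be the $h$th valency. The standard expansion of $E_j$ in the $A_h$ gives
\[
\|E_jv\|^2=({\rm rank}\,E_j)\,p(\theta_j),\qquad p=|X|^{-1}\sum_{h=0}^Dk_h^{-1}\langle A_hv,v\rangle\,p_h.
\]
By \eqref{eq:tp}, $\deg p\le\min\{2r,D\}$. Also $p(\theta_h)=0$ for the $D-d$ indices $h\notin\{t,\ldots,t+d\}$. Removing these linear factors leaves $g_W$, so $\deg g_W\le e$.

The numbers $\|E_jv\|^2$ have sum $1$, so they are determined by $r,t,d$ and any nonzero multiple of $g_W$. They give the scalars by which $E^*_rME^*_r$ acts on $v$, and hence the split sequence of the tridiagonal system on $W$. By \cite[Theorem 1.6]{structure}, a tridiagonal system over $\mathbb C$ is determined by its eigenvalues, dual eigenvalues, and split sequence. The converse is immediate.
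\end{proof}

By a {\it formal module} for $\Gamma$ we mean a finite-dimensional Hermitean space with actions of $M$ and $M^*$, such that $A,A^*$ are self-adjoint and \eqref{eq:tp} holds. It need not occur in $V$.

\begin{proposition}\label{prop:opt}
Let $0\le m\le d$ and $d\ge1$. The Hamming graph $H(d+m,3)$ has an irreducible formal module of diameter $d$ and defect $m$, for which equality holds in Theorem \ref{thm:shape} for every $i$.
\end{proposition}
\begin{proof}
The tensor product of formal modules for $H(D',3)$ and $H(D'',3)$ is one for $H(D'+D'',3)$, with $B_h=\sum_iB_i\otimes B_{h-i}$ for $B=A,E,A^*,E^*$. Indeed, up to positive factors, an intersection number or Krein parameter of the product is a sum of products of those of the factors, and all terms are nonnegative.

For $H(2,3)$ we have $p^h_{ij}=q^h_{ij}\ne0$ whenever $h,i,j\in\{1,2\}$. So $\mathbb C^2$ is a formal module for $H(2,3)$ if $E_0,E^*_0$ act as zero and $E_1,E^*_1$ act as any orthogonal projections of rank one. Take $m$ such modules $C_1,\ldots,C_m$, let $C_0$ be the primary module of $H(1,3)$, and put
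\[
W={\rm Sym}^{d-m}(C_0)\otimes C_1\otimes\cdots\otimes C_m.
\]
This has $r=t=m$, diameter $d$, and the required shape.

Let $X_k,Y_k$ be the traceless parts of $A,A^*$ on $C_k$. Choose the projections so that $X_k,Y_k$ do not commute and the numbers ${\rm tr}(X_kY_k)$ $(0\le k\le m)$ are distinct. The Lie subalgebra of $\mathfrak{sl}_2^{\,m+1}$ generated by $(X_k)_k$ and $(Y_k)_k$ projects onto each factor. No two projections differ by an automorphism, since automorphisms preserve the trace form. So their kernels are distinct maximal ideals, and the subalgebra is all of $\mathfrak{sl}_2^{\,m+1}$. Hence $W$ is irreducible.
\end{proof}

\section{The finite general linear groups}

From now on $q$ is a prime power, $[n]_q=(q^n-1)/(q-1)$, and $G_n=GL_n(q)$. In Green's classification, an irreducible $G_n$-module is given by assigning a partition to each cuspidal module of $G_1,G_2,\ldots$, with total degree $n$ \cite[Chapter IV]{mac}. We write it as $(\lambda,\pi)$. Here $\lambda$ is the partition assigned to the trivial module of $G_1$, and $\pi$ is the rest of the assignment, with degree $|\pi|=n-|\lambda|$. Our partitions are the transposes of those in \cite{mac}, so the trivial module is $1_n=((n),\emptyset)$. Parabolic induction is denoted $\circ$. A partition or an assignment is {\it even} if all parts in it are even.

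\begin{lemma}\label{lem:GL}
{\rm(See \cite[Chapter IV]{mac}, \cite{zel} for (i), (ii), and \cite{BKS} for (iii).)}
\begin{enumerate}
\item[\rm(i)] $(\sigma,\pi)\circ1_k$ is the multiplicity-free sum of the $(\lambda,\pi)$ with $|\lambda|=|\sigma|+k$ and $\lambda_1\ge\sigma_1\ge\lambda_2\ge\sigma_2\ge\cdots$.
\item[\rm(ii)] Suppose $\lambda$ has at most $N$ parts, and put $l_k=\lambda_k+N-k$ $(1\le k\le N)$. For a constant $\kappa$ depending only on $q,N,\pi$,
\[
\dim(\lambda,\pi)=\kappa\,\frac{\prod_{i=1}^n(q^i-1)\prod_{j<k}(q^{l_j}-q^{l_k})}{\prod_k\prod_{i=1}^{l_k}(q^i-1)}.
\]
\item[\rm(iii)] The permutation module on $G_{2i}/Sp_{2i}(q)$ is the multiplicity-free sum of the $(\sigma,\pi)$ of degree $2i$ with $\sigma$ and $\pi$ even.
\end{enumerate}
\end{lemma}

Let $Y$ be an $n$-dimensional space over $GF(q)$. For a one-dimensional subspace $\langle u\rangle$, let $K_u$ be the group of those $g\in GL(Y)$ with $(g-1)Y\subseteq\langle u\rangle$. It consists of the maps $1+u\otimes\phi$ with $\phi\in Y^*$ and $\phi(u)\ne-1$, so it has order $q^{n-1}(q-1)$. Define a central element of the group algebra by
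\[
Z_Y=q^{1-n}\sum_{\langle u\rangle}\sum_{g\in K_u}g=(q-1)\sum_{\langle u\rangle}\frac1{|K_u|}\sum_{g\in K_u}g.
\]
The following calculation is a version of a known hook identity; compare \cite{kerov}.

\begin{lemma}\label{lem:Z}
$Z_Y$ acts on $(\lambda,\pi)$ as the scalar $C(\lambda)=\sum_{k\ge1}q^{1-k}(q^{\lambda_k}-1)$.
\end{lemma}
\begin{proof}
We may assume $n\geq1$. The trace of $Z_Y$ is $q^n-1$ times the dimension of the space of $K_u$-fixed vectors. By Frobenius reciprocity and Lemma \ref{lem:GL}(i), this space is the sum of the $G_{n-1}$-modules $(\sigma,\pi)$, where $\sigma$ is $\lambda$ with one box removed. Put $z_k=q^{l_k}$. By Lemma \ref{lem:GL}(ii) the scalar is
\[
\sum_{k=1}^N(z_k-1)P_k,\qquad P_k=\prod_{j\ne k}\frac{z_k/q-z_j}{z_k-z_j};
\]
rows without a removable box contribute zero. In the expansion
\[
\prod_{j=1}^N\frac{z/q-z_j}{z-z_j}=q^{-N}+\sum_{k=1}^N\frac{(q^{-1}-1)z_kP_k}{z-z_k},
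\]
set $z=0$ to get $\sum_kP_k=\sum_{k=1}^Nq^{1-k}$. The coefficient of $z^{-1}$ at infinity gives $\sum_kz_kP_k=q^{1-N}\sum_kz_k$. Now subtract.
\end{proof}

\section{The forms graphs}

We treat two families together; see \cite[Sections 8.4, 9.5]{BCN}.

\medskip\noindent
{\it Case B (bilinear forms).} Let $\dim Y=D\ge2$ and $\dim Y'=n-D\ge D$. Put $X=Y\otimes Y'$, $G=GL(Y)\times GL(Y')$, and $b=q$. The distance from $y$ to $z$ is ${\rm rank}(y-z)$.

\medskip\noindent
{\it Case A (alternating forms).} Let $\dim Y=n\ge4$ and $D=\lfloor n/2\rfloor$. Put $X=\bigwedge^2Y$, $G=GL(Y)$, and $b=q^2$. The distance from $y$ to $z$ is $\frac12{\rm rank}(y-z)$.

\medskip
The graphs are vertex-transitive, so we take $x=0$. Then $G$ commutes with $T$. We use the standard $Q$-polynomial structure. For it $\theta^*_j=\theta_j$, and the matrix
\[
\tilde A=\begin{cases}(q-1)A+(q^D+q^{n-D}-1)I&\text{(Case B)},\\
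q(q^2-1)A+q(q^n+q^{n-1}-1)I&\text{(Case A)}\end{cases}
\]
acts on $E_jV$ as $b^{n-j}$.

\begin{definition}
In Case B, consider an irreducible $G$-module $\Lambda=(\lambda,\pi)\otimes(\mu,\pi)$ and put
\[
\nu^-_k=\min\{\lambda_k,\mu_k\},\qquad\nu^+_k=\max\{\lambda_k,\mu_k\},\qquad i_0=|\pi|.
\]
In Case A, consider $\Lambda=(\lambda,\pi)$ with $\pi$ even and put
\[
\nu^-_k=\lfloor\lambda_k/2\rfloor,\qquad\nu^+_k=\lceil\lambda_k/2\rceil,\qquad i_0=|\pi|/2.
\]
Let $\ell_k=\nu^-_k-\nu^+_{k+1}$ for $k\ge1$. Such a module $\Lambda$ is {\it admissible} if every $\ell_k\ge0$.
\end{definition}

In both cases
\begin{equation}\label{eq:size}
2i_0+|\nu^-|+|\nu^+|=n.
\end{equation}

For each irreducible $G$-module $\Lambda$, let $H_\Lambda$ be the image of $V$ under a primitive idempotent of $\mathbb CG$ belonging to $\Lambda$. This is a $T$-module, and
\begin{equation}\label{eq:dec}
V\cong\bigoplus_\Lambda H_\Lambda^{\,\oplus\dim\Lambda}
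\end{equation}
as $T$-modules. For a partition $\tau$ define
\[
c(\tau)=\sum_{k\ge1}q^{-k}(b^{\tau_k}-1).
\]
The numbers $q^{-k}b^{\tau_k}$ are strictly decreasing powers of $q$. By uniqueness of finite base $q$ expansions, $c(\tau)$ determines $\tau$.

\begin{proposition}\label{prop:basis}
We have $H_\Lambda=0$ unless $\Lambda$ is admissible. If $\Lambda$ is admissible, then $H_\Lambda$ has a basis $\{v_\tau\}$ indexed by the partitions $\tau$ with
\begin{equation}\label{eq:box}
\nu^+_{k+1}\le\tau_k\le\nu^-_k\qquad(k\ge1).
\end{equation}
Here $v_\tau\in E^*_iV$ for $i=i_0+|\tau|$, and
\begin{equation}\label{eq:flat}
E^*_i\tilde Av_\tau=b^i\bigl(1+b\,c(\nu^-)+q\,c(\nu^+)-(b+1)c(\tau)\bigr)v_\tau.
\end{equation}
\end{proposition}
\begin{proof}
{\it Case B.} A vertex $y$ of rank $i$ lies in $U\otimes U'$ for unique $i$-dimensional subspaces $U\subseteq Y$ and $U'\subseteq Y'$, its left and right supports. The vertices with given supports form a copy of $G_i$, on which $G_i\times G_i$ acts by $y\mapsto gyh^{\rm t}$. A matrix is conjugate to its transpose, so this permutation module is the sum of the $(\sigma,\pi)\otimes(\sigma,\pi)$. Therefore
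\[
E^*_iV=\bigoplus_{|\sigma|+|\pi|=i}V_{\sigma,\pi},\qquad
V_{\sigma,\pi}\cong\bigl((\sigma,\pi)\circ1_{D-i}\bigr)\otimes\bigl((\sigma,\pi)\circ1_{n-D-i}\bigr).
\]
Lemma \ref{lem:GL}(i) now gives the basis, with $\tau=\sigma$ and $v_\tau$ spanning $H_\Lambda\cap V_{\sigma,\pi}$.

Let $Z$ be the operator on $E^*_iV$ that applies $Z_U$ to each vertex with left support $U$. By Lemma \ref{lem:Z}, it acts on $V_{\sigma,\pi}$ as $C(\sigma)$. The same is true of the operator $Z'$ defined by right supports.

A neighbor $y+u\otimes u'$ of $y$ has rank $i+1$ if $u\notin U$ and $u'\notin U'$. So $E^*_iAE^*_i=F_0+F_1+F'_1$. Here $F_0$ accounts for the neighbors of rank $i$ with $u\in U$, $u'\in U'$, while $F_1$ accounts for $u\notin U$, $u'\in U'$, and $F_1'$ for $u\in U$, $u'\notin U'$. The neighbors of the first kind are the $gy$ with $g\in GL(U)$ and ${\rm rank}(g-1)=1$. Hence
\[
F_0=q^{i-1}Z-[i]_qI.
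\]
For $u\in U$, the orbit $K_uy$ is the same whether $K_u$ is formed in $GL(Y)$ or in $GL(U)$. For $u\notin U$, it is $y+u\otimes U'$, of size $q^i$. Averaging over these orbits gives
\[
Z_Y-Z=(q-1)q^{-i}\bigl(F_1+([D]_q-[i]_q)I\bigr)
\]
on $E^*_iV$. There is a similar formula for $F'_1$, with $Y',Z',n-D$ in place of $Y,Z,D$. By these three formulas, $v_\tau$ is an eigenvector of $E^*_i\tilde AE^*_i$ with eigenvalue
\[
q^i\bigl(1+C(\lambda)+C(\mu)-(1+q^{-1})C(\sigma)\bigr).
\]
This is \eqref{eq:flat}, because $C(\sigma)=q\,c(\tau)$ and $C(\lambda)+C(\mu)=q\,c(\nu^-)+q\,c(\nu^+)$.

{\it Case A.} A vertex $y$ of rank $2i$ lies in $\bigwedge^2U$ for a unique subspace $U$ of dimension $2i$. The vertices with given $U$ form a copy of $G_{2i}/Sp_{2i}(q)$. So $E^*_iV$ is the sum of the modules $V_{\sigma,\pi}\cong(\sigma,\pi)\circ1_{n-2i}$ with $\sigma,\pi$ even. Lemma \ref{lem:GL}(i) gives the basis, with $\sigma_k=2\tau_k$. Define $Z$ as before.

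We have $E^*_iAE^*_i=F_0+F_1$, where the neighbors $y+u\wedge w$ of rank $2i$ are sorted according to whether $\langle u,w\rangle\cap U$ has dimension $2$ or $1$. Note that $(1+u\otimes\phi)y=y+u\wedge w$, where $w$ is the contraction of $y$ by $\phi$, and that $\phi|_U\mapsto w$ is a bijection $U^*\to U$.

First take $u\in U$ and $\phi\in U^*$. The result has rank $2i$ exactly when $1+u\otimes\phi$ is invertible. A neighbor of the first kind arises from $q+1$ subspaces $\langle u\rangle$, with $q$ choices of $\phi$ for each. The vertex $y$ arises $q$ times for each $\langle u\rangle$. Next take $u\notin U$. Then $K_uy=y+u\wedge U$ has size $q^{2i}$, and a neighbor of the second kind arises from $q$ subspaces $\langle u\rangle$. Therefore
\begin{align*}
q^{2i-1}Z&=q(q+1)F_0+q[2i]_qI,\\
Z_Y-Z&=(q-1)q^{-2i}\bigl(qF_1+([n]_q-[2i]_q)I\bigr).
\end{align*}
So the eigenvalue of $E^*_i\tilde AE^*_i$ on $v_\tau$ is
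\[
q^{2i}\bigl(1+(q+1)C(\lambda)-(q+q^{-1})C(\sigma)\bigr).
\]
Again $C(\sigma)=q\,c(\tau)$. Also $(q+1)C(\lambda)=b\,c(\nu^-)+q\,c(\nu^+)$, because $\{\lambda_k+1,\lambda_k+2\}=\{2\nu^+_k+1,2\nu^-_k+2\}$. This gives \eqref{eq:flat}.
\end{proof}

\section{The irreducible $T$-modules for the forms graphs}

We keep the setting of Section 6. To prove that $H_\Lambda$ is irreducible, we compare the two ends of an irreducible submodule.

\begin{lemma}\label{lem:ends}
Let $W$ be an irreducible $T$-module. Let $a,a'$ be the scalars by which $E^*_i\tilde AE^*_i$ acts on $E^*_iW$ for $i=r$ and $i=r+d$. Then
\[
a+b^{1-d}a'=(b+1)b^{n-t-d}.
\]
\end{lemma}
\begin{proof}
Let $u,v,v'$ span $E_tW$, $E^*_rW$, $E^*_{r+d}W$. By Lemma \ref{lem:known}(ii), $\langle v,u\rangle$ and $\langle v',u\rangle$ are nonzero. Put $\vartheta=b^{n-t}$, and let $B$ be the affine function of $A^*$ that acts on $E^*_jV$ as $b^{r-j}$. Since $Bu\in E_tW+E_{t+1}W$, the vector $(\tilde A-\vartheta b^{-1}I)Bu$ is a multiple of $u$. So the ratio
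\[
\langle B(\tilde A-\vartheta b^{-1}I)w,u\rangle/\langle w,u\rangle
\]
is the same for $w=v$ and $w=v'$. By tridiagonality,
\[
B\tilde Av=b^{-1}\tilde Av+(1-b^{-1})av,\qquad
B\tilde Av'=b^{1-d}\tilde Av'-b^{1-d}(1-b^{-1})a'v'.
\]
The two ratios are thus $(1-b^{-1})a$ and $\vartheta(b^{1-d}-b^{-1-d})-b^{1-d}(1-b^{-1})a'$. Equate them.
\end{proof}

\begin{theorem}\label{thm:forms}
Let $\Gamma$ be a bilinear forms graph or an alternating forms graph. For every admissible $\Lambda$ the $T$-module $H_\Lambda$ is irreducible, with
\[
r=t=i_0+\sum_{k\ge2}\nu^+_k,\qquad d=\sum_{k\geq1}\ell_k,\qquad\eta=n-D-\nu^+_1,
\]
\[
\sum_{i=0}^d\rho_iz^i=\prod_{k\ge1}(1+z+\cdots+z^{\ell_k}).
\]
Thus \eqref{eq:dec}, summed over admissible $\Lambda$, decomposes $V$ into irreducible $T$-modules.
\end{theorem}
\begin{proof}
Let $W$ be an irreducible submodule of $H_\Lambda$, with parameters $r,t,d$. By \eqref{eq:flat}, the eigenvalues of $E^*_i\tilde AE^*_i$ on $E^*_iH_\Lambda$ are simple. So $E^*_rW$ and $E^*_{r+d}W$ are spanned by basis vectors $v_\tau$ and $v_{\tau'}$. Substituting \eqref{eq:flat} into Lemma \ref{lem:ends} gives
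\[
b^{n-r-t-d}+c(\tau)+b\,c(\tau')=1+q\,c(\nu^+)+b\,c(\nu^-).
\]
This says that $\sum_{k\ge0}\Delta_k=0$, where
\[
\Delta_0=b^{n-r-t-d}-b^{\nu^+_1},\qquad
\Delta_k=q^{-k}\bigl(b^{\tau_k}+b^{\tau'_k+1}-b^{\nu^+_{k+1}}-b^{\nu^-_k+1}\bigr)\quad(k\ge1).
\]
Only finitely many terms are nonzero. We claim that all of them vanish.

Put $\alpha_k=q^{-k}b^{\nu^-_k+1}$ for $k\ge1$, and $\beta_k=q^{-k}b^{\nu^+_{k+1}}$ for $k\ge0$. Since $\nu^-_{k+1}\le\nu^+_{k+1}$ and $b/q\le b-1$,
\[
\alpha_{k+1}\le(b-1)\beta_k\qquad(k\geq0).
\]
By this and \eqref{eq:box}, for $k\ge1$ we have
\[
\alpha_{k+1}-\alpha_k\le b\beta_k-\alpha_k\le\Delta_k\le\alpha_k/b-\beta_k\le(\alpha_k-\alpha_{k+1})/b.
\]
The bounds telescope, and all $\alpha_j$ are positive. Hence
\begin{equation}\label{eq:tail}
-\alpha_k<\sum_{j\ge k}\Delta_j<\alpha_k/b\qquad(k\ge1).
\end{equation}
If $\Delta_0>0$, then $\Delta_0\ge(b-1)\beta_0\ge\alpha_1$. If $\Delta_0<0$, then $\Delta_0\le-(b-1)\beta_0/b\le-\alpha_1/b$. Both contradict \eqref{eq:tail}, so $\Delta_0=0$. For $k\ge1$, the number $\Delta_k/\beta_k$ is an integer divisible by $b-1$. If $k$ were least with $\Delta_k\ne0$, we would have
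\[
|\Delta_k|\ge(b-1)\beta_k\ge\alpha_{k+1}>\Bigl|\sum_{j>k}\Delta_j\Bigr|,
\]
which is impossible. This proves the claim.

Reducing $\Delta_k/\beta_k=0$ modulo $b$ gives $\tau_k=\nu^+_{k+1}$ for all $k\geq1$. So all irreducible submodules of $H_\Lambda$ contain the same vector $v_\tau$. Since $H_\Lambda$ is a direct sum of irreducible submodules, it is irreducible.

The values of $r$, $d$ and the shape can be read from \eqref{eq:box}. By \eqref{eq:size} we get $2r+d=n-\nu^+_1$, while $\Delta_0=0$ gives $r+t+d=n-\nu^+_1$. The values of $t$ and $\eta$ follow.
\end{proof}

Different $\Lambda$ may give isomorphic $T$-modules.

\begin{corollary}\label{cor:large}
Let $\ell_1,\ldots,\ell_s$ be nonnegative integers with $D=\sum_kk\ell_k\ge2$. The graph of $D\times D$ bilinear forms has an irreducible $T$-module with shape polynomial $\prod_k(1+z+\cdots+z^{\ell_k})$, and with $\eta=m=\sum_k(k-1)\ell_k$. In particular:
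\begin{enumerate}
\item[\rm(i)] the bound in Theorem \ref{thm:shape} is attained for $m=1$ and every $d\ge1$;
\item[\rm(ii)] for every $k\ge1$ there is a module with $\eta=\binom{k+1}2$ and $\rho_k=2^k$, so no polynomial in $\eta$ bounds the shape.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\pi=\emptyset$ and $\lambda_k=\mu_k=\sum_{j\ge k}\ell_j$. For (i) use $(\ell_1,\ell_2)=(d-1,1)$. For (ii) use $\ell_1=k$ and $\ell_2=\cdots=\ell_{k+1}=1$.
\end{proof}

\section{The nucleus of a forms graph}

In Case B, let $\chi_U$ be the characteristic vector of the set of vertices with left support $U\subseteq Y$. Define $\chi'_{U'}$ in the same way for right supports $U'\subseteq Y'$.

\begin{theorem}\label{thm:nuc}
The nucleus $\mathcal N$ is as follows.
\begin{enumerate}
\item[\rm(i)] In Case B with $n>2D$, the vectors $\chi_U$ form an orthogonal basis for $\mathcal N$, and $\dim E^*_i\mathcal N=\binom Di_q$.
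\item[\rm(ii)] In Case B with $n=2D$, the vectors $\chi_U$ and $\chi'_{U'}$ span $\mathcal N$, and $\dim E^*_i\mathcal N=2\binom Di_q-1$. There is no orthogonal basis for $\mathcal N$ consisting of $0/1$ vectors.
\item[\rm(iii)] In Case A with $n$ odd, $\mathcal N$ is the primary module.
\item[\rm(iv)] In Case A with $n$ even, $\mathcal N$ is the direct sum of the primary module and $[n]_q-1$ thin modules of endpoint $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:forms}, $\mathcal N$ is the sum of the $G$-isotypic components of $V$ for which $\nu^+_1=n-D$.

In Case B this condition says that $(\mu,\pi)$ is trivial, or that $n=2D$ and $(\lambda,\pi)$ is trivial. The first alternative gives the vectors fixed by $GL(Y')$. The orbits of $GL(Y')$ on $X$ are distinguished by the left support, and (i) follows. For $n=2D$ we add the vectors fixed by $GL(Y)$. The two spaces meet in the $G$-fixed vectors, which gives the dimensions in (ii).

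Orthogonal $0/1$ vectors have disjoint supports, so their span is closed under the entrywise product. On the vertices of rank one, each vector in $\mathcal N$ has the form $f(U)+f'(U')$, where $U,U'$ range independently over sets of size $[D]_q\geq2$. The indicator function of a single pair $(U,U')$ is not of this form. So the entrywise product of $\chi_U$ and $\chi'_{U'}$ is not in $\mathcal N$, and (ii) is proved.

In Case A the condition is $\lceil\lambda_1/2\rceil=\lceil n/2\rceil$. For $n$ odd this forces $\Lambda=1_n$. For $n$ even, since $|\pi|$ is even, the only other possibility is $\Lambda=((n-1,1),\emptyset)$. This is admissible, has dimension $[n]_q-1$, and gives $r=1$.
\end{proof}

\section{Directions for future research}

\begin{problem}
Find the largest possible entry of the shape of an irreducible $T$-module with displacement at most $\eta$, as $\Gamma$ varies. By Theorem \ref{thm:shape} and Corollary \ref{cor:large} it lies between $2^{\sqrt{2\eta}-2}$ and $2^\eta$. By Proposition \ref{prop:opt}, a better upper bound must use more than \eqref{eq:tp} and self-adjointness.
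\end{problem}

\begin{problem}
Compute $g_W$ for $W=H_\Lambda$, and so decide which of these modules are isomorphic.
\end{problem}

\begin{problem}
Find an analogue of Theorem \ref{thm:forms} for the Hermitean forms graphs and the quadratic forms graphs.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BKS} E.~Bannai, N.~Kawanaka, S.-Y.~Song. The character table of the Hecke algebra $\mathcal H(GL_{2n}(F_q),Sp_{2n}(F_q))$. {\em J. Algebra} 129 (1990) 320--366.

\bibitem{BV} P.~Baseilhac, T.~T.~Vu. Analogues of Lusztig's higher order relations for the $q$-Onsager algebra. {\em J. Math. Phys.} 55 (2014) 081707.

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier. {\em Distance-Regular Graphs}. Springer, 1989.

\bibitem{FLP} B.~Fern\'andez, J.-H.~Lee, J.~Park. Every $Q$-polynomial distance-regular graph is sharp over $\mathbb R$. {\tt arXiv:2511.19164}.

\bibitem{HI} S.~Hobart, T.~Ito. The structure of nonthin irreducible $T$-modules of endpoint 1: ladder bases and classical parameters. {\em J. Algebraic Combin.} 7 (1998) 53--75.

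\bibitem{ITT} T.~Ito, K.~Tanabe, P.~Terwilliger. Some algebra related to $P$- and $Q$-polynomial association schemes. In {\em Codes and Association Schemes}, Amer. Math. Soc., 2001, 167--192.

\bibitem{ITshape} T.~Ito, P.~Terwilliger. The shape of a tridiagonal pair. {\em J. Pure Appl. Algebra} 188 (2004) 145--160; {\tt arXiv:math/0304244}.

\bibitem{ITtet} T.~Ito, P.~Terwilliger. Distance-regular graphs and the $q$-tetrahedron algebra. {\em European J. Combin.} 30 (2009) 682--697; {\tt arXiv:math/0608694}.

\bibitem{kerov} S.~Kerov. A $q$-analog of the hook walk algorithm for random Young tableaux. {\em J. Algebraic Combin.} 2 (1993) 383--396.

\bibitem{grass} J.-H.~Lee, J.~Park, I.~Seong. The nucleus of the Grassmann graph $J_q(N,D)$. {\tt arXiv:2509.15395}.

\bibitem{mac} I.~G.~Macdonald. {\em Symmetric Functions and Hall Polynomials}, 2nd ed. Oxford University Press, 1995.

\bibitem{structure} K.~Nomura, P.~Terwilliger. The structure of a tridiagonal pair. {\em Linear Algebra Appl.} 429 (2008) 1647--1662; {\tt arXiv:0802.1096}.

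\bibitem{NTshape} K.~Nomura, P.~Terwilliger. On the shape of a tridiagonal pair. {\em Linear Algebra Appl.} 432 (2010) 615--636.

\bibitem{johnson} K.~Nomura, P.~Terwilliger. The nucleus of the Johnson graph $J(N,D)$. {\tt arXiv:2412.19389}.

\bibitem{suzuki} H.~Suzuki. The Terwilliger algebra associated with a set of vertices in a distance-regular graph. {\em J. Algebraic Combin.} 22 (2005) 5--38.

\bibitem{tanabe} K.~Tanabe. The irreducible modules of the Terwilliger algebras of Doob schemes. {\em J. Algebraic Combin.} 6 (1997) 173--195.

\bibitem{minus} P.~Terwilliger. $P$ and $Q$ polynomial schemes with $q=-1$. {\em J. Combin. Theory Ser. B} 42 (1987) 64--67.

\bibitem{sub} P.~Terwilliger. The subconstituent algebra of an association scheme I, II, III. {\em J. Algebraic Combin.} 1 (1992) 363--388; 2 (1993) 73--103, 177--210.

\bibitem{nuc} P.~Terwilliger. The nucleus of a $Q$-polynomial distance-regular graph. {\tt arXiv:2408.11282}.

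\bibitem{zel} A.~V.~Zelevinsky. {\em Representations of Finite Classical Groups}. Lecture Notes in Math. 869, Springer, 1981.

\end{thebibliography}
\end{document}
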